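\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\per}{per}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\title{Cycle-factors of regular graphs via biased sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Christoph, Dragani\'c, Gir\~ao, Hurley, Michel, and M\"uyesser used entropy to prove that a uniformly random cycle-factor of a directed $d$-regular graph on $n$ vertices has $\cO((n\log d)/d)$ cycles in expectation. We give a one-page proof of this theorem and of the accompanying tail bound, with a better constant. We build a permutation by drawing lots, always giving one extra ticket to the choice that closes a cycle. Since the probabilities of the outcomes add up to one, the sum of $2^{\text{number of cycles}}$ over all cycle-factors is at most $((d+1)!)^{n/d}$. It remains only to divide by the classical lower bound on the number of cycle-factors.
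\end{abstract}

\section{Introduction}

One of the oldest facts about random permutations is that they have few cycles. A quick way to see this is through the identity
\begin{equation}\label{eq:classical}
    \sum_{\sigma \in S_n} 2^{\abs{\sigma}} = (n+1)!,
\end{equation}
where $\abs{\sigma}$ is the number of cycles of $\sigma$. It says that $2^{\abs{\sigma}}$ has average $n+1$, so by convexity $\abs{\sigma}$ has average at most $\log_2(n+1)$.

In this paper, we show that the same argument works in every directed $d$-regular graph\footnote{We allow loops and pairs of opposite edges, but not parallel edges. Being \emph{$d$-regular} means that all in-degrees and out-degrees equal $d \ge 1$.} $G$. A \emph{cycle-factor} of $G$ is a permutation $\sigma$ of its vertices such that $(v,\sigma(v))$ is an edge for every vertex $v$. We give a short proof of the following theorem, which Christoph, Dragani\'c, Gir\~ao, Hurley, Michel, and M\"uyesser \cite[Theorem 1.1]{CDGHMM} obtained with $4$ in place of $5/2$.

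\begin{theorem}\label{thm:mean}
    If $G$ is a directed $d$-regular graph on $n$ vertices and $C$ is chosen uniformly from its cycle-factors, then
    \[
        \ev(\abs{C}) \le \frac{5}{2} \cdot \frac{n}{d} (\log d + 1).
    \]
\end{theorem}

For $d \ge 2$ this is $\cO((n \log d)/d)$, and disjoint copies of the complete directed graph on $d$ vertices with loops show that this order is best possible. Our proof gives the tail bound \cite[Theorem 1.2]{CDGHMM} at the same time, again with $5/2$ instead of $4$.

\begin{theorem}\label{thm:tail}
    In the setting of Theorem~\ref{thm:mean}, every real $t$ satisfies
    \[
        \pr\left(\abs{C} \ge \frac{5}{2} \cdot \frac{n}{d} (\log d + 1) + t\right) \le 2^{-t}.
    \]
\end{theorem}

Before \cite{CDGHMM}, Vishnoi \cite{Vishnoi} had used estimates for permanents to obtain the bound $\cO(n/\sqrt{\log d})$, and such estimates were also used to control the number of cycles in dense graphs, for instance by Ferber, Krivelevich, and Sudakov \cite{FKS}. The algorithms of \cite{CDGHMM} for finding cycle-factors, path-factors, and short tours follow from Theorem~\ref{thm:mean} exactly as they do there.

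The only earlier proof of Theorem~\ref{thm:mean} that we know of is the one in \cite{CDGHMM}. It exposes $C$ one edge at a time, and its main task is to control the unknown conditional distribution of the next edge. For this, it tracks the entropy deficit of each step through the chain rule, proves a lemma that converts a deficit into a bound on the probability of closing a cycle, and runs the exposure a second time to add up these probabilities. We need none of these steps. Instead of exposing $C$, we sample a different random permutation, whose steps have explicit distributions. This gives a version of \eqref{eq:classical} for $G$ directly. Our only other ingredient, also used in \cite{CDGHMM}, is the classical fact that $G$ has at least $(d/e)^n$ cycle-factors.

We recall this fact and fix notation in Section~\ref{sec:prelims}. Section~\ref{sec:proof} explains the idea and its origins, and then proves both theorems. Section~\ref{sec:open} discusses what remains open.

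\section{Permanents}\label{sec:prelims}

The \emph{permanent} of an $n \times n$ matrix $A$ is $\per(A) \coloneqq \sum_{\sigma \in S_n} \prod_{i=1}^n A_{i,\sigma(i)}$. The following bound is due to Bang and to Friedland \cite{Friedland}; see also the survey \cite{Schrijver83}. It is a weak form of the Van der Waerden inequality $\per(A) \ge n!/n^n$ of Egorychev \cite{Egorychev} and Falikman \cite{Falikman}.

\begin{theorem}\label{thm:permanent}
    If $A$ is a non-negative $n \times n$ matrix whose rows and columns all sum to $1$, then $\per(A) \ge e^{-n}$.
\end{theorem}

Let $A$ be the adjacency matrix of a directed $d$-regular graph $G$ on $n$ vertices, and let $\cC$ be the set of cycle-factors of $G$. Then $\abs{\cC} = \per(A)$, so Theorem~\ref{thm:permanent} applied to $A/d$ gives
\begin{equation}\label{eq:lower}
    \abs{\cC} \ge (d/e)^n.
\end{equation}
Readers who prefer not to rely on a citation will find an elementary proof of \eqref{eq:lower} in Appendix~\ref{sec:appendix}.

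\textbf{Notation.} We write $N^+(v)$ for the set of out-neighbours of $v$ in $G$, and $[d]$ for $\{1, \dots, d\}$. A single vertex counts as a path, and a loop counts as a cycle. Logarithms are natural unless a base is given.

\section{Exponential moment of the number of cycles}\label{sec:proof}

Imagine that the vertices of $G$ take turns in a random order, and each picks a random out-neighbour that has not been picked yet. At every turn, at most one choice closes a cycle. If we double the weight of this choice, then the weight of a cycle-factor $\sigma$ is multiplied by $2^{\abs{\sigma}}$, while the total weight on offer at a turn grows by at most one. So a cycle-factor with many cycles is a comparatively likely outcome, and there cannot be many likely outcomes.

Several parts of this plan are borrowed. The random order and the uniformity of the numbers $a_v$ below come from the proofs of Br\`egman's inequality \cite{Bregman} by Alon and Spencer \cite{AS} and by Radhakrishnan \cite{Radhakrishnan}. They were applied to cycle-factors in \cite{CDGHMM}, together with the observation that at most one choice closes a cycle. Sampling matchings in a random order in order to bound or estimate permanents appears in work of Anari and Rezaei \cite{AR} and of Diaconis and Kolesnik \cite{DK}. On the complete graph, favouring the choice that closes a cycle is a standard way to generate the Ewens distribution; see \cite{ABT}. Our contribution is to use this bias in an arbitrary graph, which yields the following inequality.

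\begin{proposition}\label{prop:weighted}
    The set $\cC$ of cycle-factors of a directed $d$-regular graph $G$ on $n$ vertices satisfies
    \[
        \sum_{\sigma \in \cC} 2^{\abs{\sigma}} \le \bigl((d+1)!\bigr)^{n/d}.
    \]
\end{proposition}

\begin{proof}
    We build a random permutation $\pi$ of $V(G)$ by going through the vertices in a uniformly random order $\tau$ and choosing distinct images for them. Call a vertex \emph{free} if it has not yet been chosen as an image. When we reach $v$, the pairs $(u,\pi(u))$ chosen so far partition $V(G)$ into directed paths and cycles, and $v$ is the end of one of the paths. Let $s$ be the start of this path, and note that $s$ is free. Put into a hat
    \begin{center}
        one ticket for each free vertex of $N^+(v)$, and one extra ticket for $s$.
    \end{center}
    Draw a ticket uniformly at random, and let $\pi(v)$ be the vertex on it. The extra ticket is added even if $s \notin N^+(v)$. Hence the process always produces a permutation, although this need not lie in $\cC$.

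    Fix $\sigma \in \cC$. For each vertex $v$, let $a_v$ be the number of vertices of $\sigma^{-1}(N^+(v))$ that do not come before $v$ in $\tau$. If $\pi$ agrees with $\sigma$ on all vertices before $v$, then $v$ has exactly $a_v$ free out-neighbours, so its hat contains $a_v + 1$ tickets. One of these out-neighbours is $\sigma(v)$, which therefore has two tickets if $\sigma(v) = s$ and one ticket otherwise. The case $\sigma(v) = s$ occurs exactly once on each cycle of $\sigma$, at the vertex that comes last in $\tau$. Thus,
    \[
        \pr(\pi = \sigma \mid \tau) = 2^{\abs{\sigma}} \prod_{v} \frac{1}{a_v + 1}.
    \]
    The set $\sigma^{-1}(N^+(v))$ has $d$ elements, one of which is $v$, and $\tau$ orders it uniformly at random. So $a_v$ is uniform in $[d]$, and $\ev_\tau(\log(a_v+1)) = \log((d+1)!)/d$. Averaging over $\tau$ and using the AM--GM inequality, we obtain
    \[
        \pr(\pi = \sigma) \ge 2^{\abs{\sigma}} \exp\Bigl(-\sum_v \ev_\tau(\log(a_v+1))\Bigr) = 2^{\abs{\sigma}} \bigl((d+1)!\bigr)^{-n/d}.
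    \]
    The proposition follows because $\sum_{\sigma \in \cC} \pr(\pi = \sigma) \le 1$.
\end{proof}

Both theorems now follow on dividing by the number of cycle-factors.

\begin{proof}[Proof of Theorems~\ref{thm:mean} and~\ref{thm:tail}]
    Let $k \coloneqq \frac52 \cdot \frac{n}{d} (\log d + 1)$. By Proposition~\ref{prop:weighted}, the lower bound \eqref{eq:lower}, and Stirling's estimate $d! \le e \sqrt{d}\, (d/e)^d$,
    \[
        \ev\bigl(2^{\abs{C}}\bigr) \le \left(\frac{(d+1)!}{(d/e)^d}\right)^{n/d} \le \bigl(2e\, d^{3/2}\bigr)^{n/d} \le 2^k,
    \]
    where the last step uses that $\log_2(2e)$ and $3/(2\log 2)$ are both less than $5/2$. Jensen's inequality gives $\ev(\abs{C}) \le k$, and Markov's inequality gives $\pr(\abs{C} \ge k + t) \le 2^{-t}$.
\end{proof}

\section{Open problems}\label{sec:open}

For large $d$, the calculation above gives Theorem~\ref{thm:mean} with the constant $3/(2 \log 2) + o(1) < 2.17$. The constant conjectured in \cite{CDGHMM} is $1$. Disjoint complete graphs with loops attain this value asymptotically, although Gajjala \cite{Gajjala} showed that they do not exactly maximise $\ev(\abs{C})$ when $d \ge 3$ and $n \ge 2d$.

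\begin{conjecture}[\cite{CDGHMM}]\label{conj:sharp}
    As $d \to \infty$, the constant $5/2$ in Theorem~\ref{thm:mean} can be replaced by $1 + o(1)$.
\end{conjecture}

Our method does not reach this. By \eqref{eq:classical}, Proposition~\ref{prop:weighted} is an equality for disjoint complete graphs with loops, so it cannot be improved in general. Changing the bias is not enough either. If the extra ticket has weight $\theta - 1$ for a fixed $\theta > 1$, the same proof shows that
\[
    \sum_{\sigma \in \cC} \theta^{\abs{\sigma}} \le \bigl(\theta (\theta+1) \cdots (\theta+d-1)\bigr)^{n/d}.
\]
This leads to the asymptotic constant $(\theta - 1/2)/\log \theta$, which always exceeds $2.15$. The loss arises because we bound this sum and $\abs{\cC}$ separately, and it would be interesting to estimate their ratio directly.

\appendix

\section{Lower bound on the number of cycle-factors}\label{sec:appendix}

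For completeness, we include an elementary proof of \eqref{eq:lower}. The argument is not ours: it follows Schrijver \cite{Schrijver82,Schrijver83}.

A \emph{colouring} of an $m$-regular bipartite multigraph on $2n$ vertices is an ordered partition of its edges into $m$ perfect matchings, where parallel edges are distinguishable. We claim that if $m$ is a power of $2$, then there are at least $f(m)^{2n}$ colourings, where $f(m) \coloneqq m!/m^{m/2}$. This is clear for $m = 1$, so let $m = 2r$. At each vertex, split the incident edges into pairs in one of the $(2r)!/(2^r r!)$ possible ways. The pairs link the edges into closed trails, which have even length as the graph is bipartite. We can therefore paint the edges red and blue so that each pair has one edge of each kind, and then the red and blue graphs are both $r$-regular. A given painting is compatible with $r!$ pairings at each vertex, so there are at least $((2r)!/(2^r r!^2))^{2n}$ such paintings. Colour the red graph with the first $r$ colours and the blue graph with the last $r$. By induction, the number of colourings obtained is at least
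\[
    \left(\frac{(2r)!}{2^r\, r!^2} \cdot f(r)^2\right)^{2n} = f(2r)^{2n},
\]
which proves the claim.

The cycle-factors of $G$ correspond to the perfect matchings of the $d$-regular bipartite graph $H$ whose biadjacency matrix is the adjacency matrix of $G$. By Hall's theorem, $H$ decomposes into perfect matchings $M_1, \dots, M_d$. Let $m$ be a power of $2$, write $m = m_1 + \dots + m_d$ with integers that differ by at most $1$, and replace every edge of $M_j$ by $m_j$ parallel copies. A colouring of the resulting $m$-regular multigraph projects to a sequence of $m$ perfect matchings of $H$, and each sequence comes from at most $(m_1! \cdots m_d!)^n$ colourings. Since $f(m)^2 \ge e^{-m} m!$, the claim gives
\[
    \abs{\cC}^m \ge \left(e^{-m} \cdot \frac{m!}{m_1! \cdots m_d!}\right)^n \ge \left(\frac{(d/e)^m}{(m+1)^d}\right)^n.
\]
Here we used that this multinomial coefficient is the largest of at most $(m+1)^d$ coefficients that sum to $d^m$. Taking $m$-th roots and letting $m \to \infty$ proves \eqref{eq:lower}. \qed

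\end{document}
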